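# Lorentz contraction of a discrete area requires slice-dependent area operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rovelli and Speziale proposed that the discrete area spectrum of loop quantum gravity is compatible with Lorentz contraction because the areas seen by boosted observers do not commute: the mean value would contract while the spectrum stays fixed. We determine when the mean value can contract. Suppose that each observer describes space by spin networks, and that a surface lying in the slices of several observers has a single area operator. We prove that the mean area of a table is then a convex function of the observer's velocity, whatever the dynamics and the commutators between different slices. Lorentz contraction is strictly concave, and the smallest possible relative error is $(\gamma-1)/(\gamma+1)$, for tables of any size. We find all the attainable mean areas, and bound from below the disagreement between observers that contraction requires. We then show that such a disagreement is enough. We construct a kinematical model in 3+1 dimensions with a separable Hilbert space, a continuous unitary action of the Poincaré group, the loop area spectrum, noncommuting boosted areas, and exact contraction at every velocity.

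## I. Introduction

In loop quantum gravity the area of a surface has a discrete spectrum with a smallest nonzero eigenvalue [1]. In special relativity the area of a table shrinks continuously as the observer is boosted along it. A theory with the first property has to explain how it recovers the second.

The standard explanation is due to Rovelli and Speziale [2]. Two observers in relative motion cut the world sheet of the table along different surfaces, and so measure different operators $A$ and $A'$. These authors found $\{A,A'\}\neq0$ at second order in the boost. They proposed that a unitary boost preserves the spectrum and changes only the probabilities, in such a way that the mean area contracts. Assanioussi, Kowalski-Glikman, Mäkinen and Varrin have recently found a nonzero bracket for lengths even in Minkowski space [3]. Unitary boosts that preserve a discrete spectrum have been built by Livine and Oriti, in toy models based on a single group representation [4], and by Varadarajan, in a 1+1 dimensional field theory on a non-separable Hilbert space [5]. None of these works establishes that the mean area of a spin network can contract.

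There have also been objections, beginning with [6]. Bombelli, Henson and Sorkin [7] and Hossenfelder [8] ruled out certain exactly Lorentz invariant networks. Their arguments concern classical random networks and use arbitrarily large boosts, so they leave the quantum proposal open. Henson [9] argued, in a sum over histories, that noncommutativity cannot help at sufficiently large boosts, but did not quantify the effect.

Here we prove an obstruction that holds for noncommuting operators, for states with no symmetry, and for boosts as small as one likes. We then construct a model that avoids it and has all the kinematical properties proposed in [2]. The two results show that noncommutativity is neither sufficient nor necessary for the contraction. What is needed is that the area operator of a given surface depend on the slice in which the surface is placed.

### A. The basic idea

Let $\mathcal A(v)$ be the mean area of a table for an observer moving along it with velocity $v$. Our main result is that spin networks with slice-independent areas satisfy

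$$
\mathcal A(\beta)+\mathcal A(-\beta)\ \ge\ 2\,\mathcal A(0). \tag{1}
$$

Lorentz contraction gives $\mathcal A(\pm\beta)=\mathcal A(0)/\gamma$, with $\gamma=(1-\beta^2)^{-1/2}$, which violates (1) for every $\beta\ne0$.

The inequality is easy to understand if the links sweep out definite world sheets. Put the table at constant $z$, and consider a sheet $z=z_0+px+qt$ at constant $y$. On the slice $t=vx$ it appears as a link of slope $p+qv$. The chance that the link pierces the table is proportional to $|p+qv|$, which is convex in $v$, and averaging preserves convexity. This is the familiar reason why Crofton formulas in Lorentzian signature need distributions in place of positive measures [10].

In a quantum theory there are no definite world sheets, and one may hope that (1) fails, as a Bell inequality does. We show that it holds nevertheless. A thin strip perpendicular to the boost belongs to one slice of each observer. We call such a strip a *probe*. When an observer slides a probe along her slice, its long edges sweep out tables, and its area changes each time an edge passes a link. The rate at which the probe changes therefore measures the area of the table. Since the probes are common to all observers, we can compare these rates in one Hilbert space.

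Four difficulties stand in the way.

**i.** The surfaces must be located physically, in the same way for all observers.

**ii.** Links may bend and branch, so the area of a probe also changes for reasons unrelated to the table.

**iii.** Areas on different slices have no joint probability distribution. The ordinary triangle inequality in Hilbert space loses a factor of two, and says nothing about small boosts.

**iv.** The Hilbert space may be non-separable, and translations and boosts may act discontinuously or not at all.

We deal with (**i**) in Section II, using material labels. In Section III we remove (**ii**) by taking a limit of thin probes and short displacements. In Section IV we solve (**iii**) with an inequality that combines displacements at all scales. It is formulated on a lattice, which also disposes of (**iv**). Section V contains the model.

## II. Geometry

### A. The system

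We assume that events carry physical labels $(t,x,y,z)$, supplied for instance by reference matter [11]. The simultaneity slices of the observer with velocity $v$ are

$$
\Sigma_{v,\tau}:\quad t=\tau+vx .
$$

We use $(x,y,z)$ as coordinates on each slice. In the $(t,x)$ plane the slices run along the vector $u_v=(v,1)$. When the labels are inertial coordinates of a flat metric, these are the Einstein simultaneity slices used in [2].

Everything takes place in an open box

$$
\Omega=(0,L_t)\times(0,L_x)\times(0,L_y)\times(0,L_z)
$$

of arbitrary size. We consider two kinds of rectangle.

- The *table* $S_{v,\tau,z}$ is the part of $\Sigma_{v,\tau}\cap\Omega$ at height $z$.
- The *probe* $P_h(t,x,z)$ is the set of points of $\Omega$ with the given $t$ and $x$ and with height in $(z-h,z]$. It may be empty. For every $v$ it lies in the slice $\Sigma_{v,\,t-vx}$.

Let $A_v(S)$ be the positive operator that observer $v$ assigns to the area of a rectangle $S$ in one of her slices. All these operators act on one Hilbert space $\mathcal H$, and $\psi$ is the state in the Heisenberg picture. We define

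$$
\mathcal A(v)=\frac1{L_tL_z}\int d\tau\int_0^{L_z}dz\ \langle\psi|A_v(S_{v,\tau,z})|\psi\rangle . \tag{2}
$$

This is the mean area of the table, averaged over its thickness $L_z$ and over the duration $L_t$. If the box is macroscopic, so is $\mathcal A(v)$. We shall never require the state to look classical at small scales.

### B. Area in general relativity

For a classical metric $g$ in which the tables are spacelike, the same average is

$$
\mathcal A_{\rm cl}(v)=\frac1{L_tL_z}\int_\Omega d^4x\,\sqrt{R(v)},
$$

where

$$
R(v)=(g_{xx}+2vg_{tx}+v^2g_{tt})\,g_{yy}-(g_{xy}+vg_{ty})^2 .
$$

Write $R=R_0+2R_1v+R_2v^2$. Expanding, one finds $R_0R_2-R_1^2=g_{yy}\det{}^3g$, where ${}^3g$ is the metric on the world sheet $z=\text{const}$ of the table. Therefore

$$
\frac{\partial^2\sqrt R}{\partial v^2}=\frac{g_{yy}\,\det{}^3g}{R^{3/2}} . \tag{3}
$$

The world sheet is timelike, so $\det{}^3g<0$. Thus $\mathcal A_{\rm cl}$ is strictly concave for every Lorentzian metric, flat or curved. In Minkowski space

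$$
\mathcal A_{\rm cl}(v)=A_*\sqrt{1-v^2},\qquad A_*=L_xL_y .
$$

## III. Spin networks

### A. Assumptions

A link of spin $j$ carries the area $a_j=8\pi\gamma_{\rm I}\ell_P^2\sqrt{j(j+1)}$, where $\gamma_{\rm I}$ is the Immirzi parameter. For a graph $\Gamma$ with spins, let $A_\Gamma(S)$ be the sum of the $a_j$ over the points where links cross $S$. We make four assumptions. Probabilities and inner products are taken throughout to be measurable functions of the positions.

**(a) Each observer sees spin networks.** On each slice, $\psi$ determines a probability distribution of graphs with spins, whose part in $\Omega$ consists of finitely many analytic arcs. For almost all positions of the rectangles, the mean of $A_v(S)$ is $\mathbb E\,A_\Gamma(S)$, and two probes $P,P'$ in the slice have commuting areas, distributed as $(A_\Gamma(P),A_\Gamma(P'))$.

This is the case in the usual Hilbert space of the theory [1]. There a state is a countable superposition of spin networks. Almost every rectangle avoids their nodes and meets their links transversally, and its area then acts diagonally.

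**(b) Mean areas are finite.** Both $\mathcal A(v)$ and

$$
\mathcal C(v)=\frac1{L_tL_z}\int d\tau\int dx\ \mathbb E\,C(x)
$$

are finite. Here $C(x)$ is the area $A_\Gamma$ of the whole cross-section of $\Sigma_{v,\tau}\cap\Omega$ at the given $x$. In Minkowski space the classical value of $\mathcal C$ is $A_*$.

**(c) The direction of the boost is generic.** For almost every $\tau$, with probability one, no link has a piece lying in a plane $x=\text{const}$.

For (1) we need this only for the observer $v=0$. It then holds in any state for almost every orientation of the spatial axes. Indeed, an analytic arc with a piece in such a plane lies entirely in it, which confines the $x$ axis to a great circle of directions. Fubini's theorem gives the claim. In particular, (c) holds for every orientation in an isotropic state.

**(d) A surface has one area.** For a probe $P$, the operator $A_v(P)$ does not depend on $v$.

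Classically (d) is automatic, because the area depends only on the metric induced on the surface. It is also the picture of [2], where $A$ and $A'$ differ because they belong to different surfaces.

We assume nothing about commutators between different slices. We also keep track of possible violations of (d), so that we can bound their size.

### B. Table areas from probes

On a given slice, cut the graph into finitely many segments, each of which either lies in a plane $x=\text{const}$ or is parametrized by $x$. A segment $e$ of the second kind has an area quantum $a_e$ and a smooth height $z_e(x)$ on an open interval $X_e$. We define the distribution $\mu_v$ of slopes by

$$
\int\varphi(k)\,d\mu_v(k)=\frac1{L_tL_z}\int d\tau\ \mathbb E\sum_e a_e\int_{X_e}dx\ \varphi\big(z_e'(x)\big).
$$

The number of crossings of $e$ with the table, integrated over the height of the table, is $\int|z_e'|\,dx$. Hence

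$$
\int d\mu_v=\mathcal C(v),\qquad \int|k|\,d\mu_v\le\mathcal A(v), \tag{4}
$$

with equality in the second relation when (c) holds.

To each probe we attach the vector

$$
F_v(t,x,z)=\sqrt{A_v\big(P_h(t,x,z)\big)}\ \psi ,
$$

which is zero if the probe is empty. For such vector-valued functions we use the norm

$$
\|F\|^2=\frac1{L_tL_z}\int dt\,dx\,dz\ \|F(t,x,z)\|_{\mathcal H}^2 .
$$

A link that crosses the plane at $x$ pierces the probe for a range of $z$ of length $h$. Therefore $\|F_v\|^2=h\,\mathcal C(v)$, and $F_v$ is defined almost everywhere.

Now slide the probe along the slice by an amount proportional to its height. We claim that, for every real $\sigma$,

$$
\lim_{h\to0}\frac1h\,\big\|F_v(\,\cdot+\sigma h\,u_v)-F_v\big\|^2
= d_v(\sigma)\equiv 2\int\min(1,|\sigma k|)\,d\mu_v(k). \tag{5}
$$

To prove this, change variables from $t$ to $\tau=t-vx$. The two probes being compared lie in the same slice. By (a), the quantity under the limit equals $(L_tL_z)^{-1}\int d\tau\,\mathbb E\int dx\,I_h(x)$, where

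$$
I_h(x)=\frac1h\int dz\,\Big(\sqrt{A_h(x+\sigma h,z)}-\sqrt{A_h(x,z)}\Big)^2
$$

and

$$
A_h(x,z)=\sum_{e:\,x\in X_e}a_e\,\mathbf 1\big[z-h<z_e(x)\le z\big].
$$

Segments of the first kind affect only finitely many values of $x$, and have been dropped.

Fix the graph. Exclude the endpoints of the intervals $X_e$, and the values of $x$ at which two segments have the same height and different slopes. For each pair of segments the latter values are isolated, so the excluded set is countable. At any other $x$ the segments fall into groups with distinct heights $\zeta_i$. Each group has a common slope $k_i$ and a total area quantum $w_i$.

For small $h$, different groups contribute to disjoint ranges of $z$. Near the $i$-th group put $z=\zeta_i+hs$. Then $A_h(x,z)=w_i\,\mathbf 1[0\le s<1]$. Since $z_e(x+\sigma h)=\zeta_i+\sigma hk_i+o(h)$, the displaced area tends to $w_i\,\mathbf 1[\sigma k_i\le s<\sigma k_i+1]$ for almost every $s$, with a uniform bound and bounded support. The symmetric difference of the two unit intervals has length $2\min(1,|\sigma k_i|)$. Hence

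$$
I_h(x)\ \longrightarrow\ 2\sum_{e:\,x\in X_e}a_e\min\big(1,|\sigma z_e'(x)|\big). \tag{6}
$$

To pass the limit through the integrals, use $(\sqrt a-\sqrt b)^2\le a+b$, which gives

$$
0\le I_h(x)\le C(x)+C(x+\sigma h). \tag{7}
$$

The right side tends to $2C(x)$ almost everywhere. Its average over $\tau$, $\Gamma$ and $x$ equals $2\mathcal C(v)$ for every $h$, and this is also the average of its limit. The generalized dominated convergence theorem therefore applies, and (6) gives (5). No bound on the density of nodes or on the curvature of the links has been needed.

By (4), (5) and monotone convergence,

$$
d_v\le2\,\mathcal C(v),\qquad
\frac{d_v(\sigma)}{\sigma}\ \nearrow\ 2\int|k|\,d\mu_v\quad\text{as }\sigma\searrow0. \tag{8}
$$

Under (c), the area of the table is thus half the initial slope of $d_v$.

## IV. Non commutativity

### A. An inequality in Hilbert space

Let $c_m=1/(4m^2-1)$ for $m\ge1$. These numbers sum to $1/2$, and the Fourier series of $|\sin(\kappa/2)|$ can be written as

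$$
2\sum_{m\ge1}c_m(1-\cos m\kappa)=\frac\pi2\,\Big|\sin\frac\kappa2\Big| . \tag{9}
$$

For a finitely supported function $f:\mathbb Z^2\to\mathcal H$ and a lattice vector $r$, define the seminorm $Q_r$ by

$$
Q_r(f)^2=\sum_{m\ge1}c_m\sum_{p\in\mathbb Z^2}\|f(p+mr)-f(p)\|_{\mathcal H}^2 .
$$

With $\hat f(\kappa)=\sum_pf(p)e^{-ip\cdot\kappa}$, Parseval's identity and (9) give

$$
Q_r(f)^2=\frac\pi2\int_{[0,2\pi]^2}\frac{d^2\kappa}{(2\pi)^2}\ \|\hat f(\kappa)\|_{\mathcal H}^2\,\Big|\sin\frac{r\cdot\kappa}2\Big| .
$$

Since $|\sin(a+b)|\le|\sin a|+|\sin b|$ and $|\sin a|\le1$, we obtain

$$
Q_{(1,1)}(f)^2\le Q_{(1,0)}(f)^2+Q_{(0,1)}(f)^2,\qquad
Q_r(f)^2\le\frac\pi2\sum_p\|f(p)\|_{\mathcal H}^2 . \tag{10}
$$

The first relation is a triangle inequality for squared norms, with no factor of two. It involves finitely many vectors, and holds whichever operators produced them.

### B. Three observers

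Take three distinct velocities $v_1,v_2,v_3$, in any order, and use the index $i$ for $v_i$. Then

$$
u_2=\alpha_1u_1+\alpha_3u_3,\qquad
\alpha_1=\frac{v_2-v_3}{v_1-v_3},\quad\alpha_3=\frac{v_1-v_2}{v_1-v_3}.
$$

We measure the disagreement of the observers about the probes by

$$
\delta^2=\liminf_{h\to0}\frac{\|F_1-F_2\|^2+\|F_3-F_2\|^2}{2h}. \tag{11}
$$

Assumption (d) implies $\delta=0$.

Fix $\sigma>0$. Consider the lattice in the $(t,x)$ plane generated by $\epsilon_1=\sigma h\alpha_1u_1$ and $\epsilon_3=\sigma h\alpha_3u_3$. Its diagonal is $\epsilon_1+\epsilon_3=\sigma hu_2$. For a point $\xi$ of the unit cell and a height $z$, put

$$
f_i(p_1,p_3)=F_i(\xi+p_1\epsilon_1+p_3\epsilon_3,\ z).
$$

These functions are finitely supported because $\Omega$ is bounded.

Apply the first relation in (10) to $f_2$. On the right side, write $f_2=f_1+(f_2-f_1)$ in the first term and $f_2=f_3+(f_2-f_3)$ in the second. The seminorm property and the second relation in (10) give

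$$
Q_{(1,1)}(f_2)\le\Big[Q_{(1,0)}(f_1)^2+Q_{(0,1)}(f_3)^2\Big]^{1/2}
+\Big[\frac\pi2\sum_p\big(\|f_1-f_2\|_{\mathcal H}^2+\|f_3-f_2\|_{\mathcal H}^2\big)\Big]^{1/2}.
$$

Each $Q$ now compares probes within the slices of a single observer.

Take the $L^2$ norm in $(\xi,z)$, use Minkowski's inequality, and divide by $\sqrt{hL_tL_z}$. The integral over the cell and the sum over the lattice combine into the integral over the plane. Let $h\to0$ along a sequence that attains (11). Each term of the sums over $m$ converges by (5), and is bounded by $2c_m\mathcal C$ by (7). We obtain

$$
\sqrt{q_2(\sigma)}\ \le\ \sqrt{q_1(\alpha_1\sigma)+q_3(\alpha_3\sigma)}\ +\ \sqrt\pi\,\delta , \tag{12}
$$

where

$$
q_v(\sigma)=\sum_{m\ge1}c_m\,d_v(m\sigma).
$$

This holds for every $\sigma>0$ and uses only (a) and (b).

It remains to extract the areas. Write $K_v=\int|k|\,d\mu_v$. We use $\sum_{m\le M}mc_m=\frac14\ln M+O(1)$ and $\sum_{m>M}c_m=O(1/M)$. Splitting the sum at $m=1/\sigma$ and applying the two bounds in (8), we find

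$$
q_v(\sigma)\le\tfrac12K_v\,\sigma\ln(1/\sigma)+O(\sigma).
$$

For any fixed $\sigma_0>0$, keeping only the terms with $m\sigma\le\sigma_0$ and using the monotonicity in (8), we find

$$
q_v(\sigma)\ge\frac{d_v(\sigma_0)}{4\sigma_0}\,\sigma\ln(1/\sigma)+O(\sigma).
$$

Let first $\sigma\to0$ and then $\sigma_0\to0$. Since $q_v$ is even, for every $\alpha\neq0$ we have

$$
\lim_{\sigma\searrow0}\frac{q_v(\alpha\sigma)}{\sigma\ln(1/\sigma)}=\frac{|\alpha|}2\,K_v . \tag{13}
$$

Logarithmic limits of this kind are known to detect the jumps of functions of bounded variation [12].

If $\delta=0$, equations (12) and (13) give $K_2\le|\alpha_1|K_1+|\alpha_3|K_3$. Combining this with (4), we arrive at the main result.

*Assume (a) and (b) for three observers, and (c) for the observer $v_2$. If (d) holds, or merely if $\delta=0$, then*

$$
|v_1-v_3|\,\mathcal A(v_2)\ \le\ |v_2-v_3|\,\mathcal A(v_1)+|v_1-v_2|\,\mathcal A(v_3). \tag{14}
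$$

For $v_1<v_2<v_3$ this says that $\mathcal A$ is convex. For the velocities $-\beta,0,\beta$ it is equation (1).

By (3), no state obeying these assumptions reproduces the areas of a Lorentzian metric, even for three observers. In particular, suppose that the areas are Poincaré covariant and the state is invariant. The mean area is then additive and invariant, hence a multiple of the classical area, and (1) forces this multiple to be zero.

### C. The possible mean areas

Inequality (14) is the only restriction. More precisely, *a nonnegative function on a set of at least two velocities is the mean area in some system obeying (a)–(d) if and only if*

$$
\mathcal A(v)=\int_{[0,\pi)}|\cos\theta+v\sin\theta|\ d\rho(\theta) \tag{15}
$$

*for a finite positive measure $\rho$.*

To prove necessity, define a seminorm on the $(t,x)$ plane by

$$
\mathcal N(w)=\inf\Big\{\sum_i|\alpha_i|\,\mathcal A(v_i)\ :\ w=\sum_i\alpha_iu_{v_i}\Big\},
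$$

where the sums are finite. Two terms are enough in this infimum. Indeed, three or more vectors obey a linear relation $\sum_i\kappa_iu_{v_i}=0$. The function $s\mapsto\sum_i|\alpha_i+s\kappa_i|\mathcal A(v_i)$ is nonnegative, convex and piecewise linear, and attains its minimum at a value of $s$ where one of the coefficients vanishes. Applying (14) to decompositions with two terms gives $\mathcal N(u_v)=\mathcal A(v)$.

Every seminorm on a plane is an integral of absolute values of linear forms against a finite positive measure. This is the statement that centrally symmetric planar convex bodies are zonoids [13]. It gives (15).

To prove sufficiency, take a Poisson ensemble of the timelike planes

$$
y=y_0,\qquad z=z_0+\tfrac12(x\cos\theta+t\sin\theta),
$$

with spin $\frac12$ and intensity $2\,dy_0\,dz_0\,d\rho(\theta)/(a_{1/2}A_*)$. Let $\mathcal H$ be the $L^2$ space of the ensemble, let $\psi=1$, and let areas act by multiplication. Observer $v$ sees straight links of slope $\frac12(\cos\theta+v\sin\theta)$. Assumptions (a)–(d) hold, and (4) gives (15).

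Noncommuting areas therefore produce no mean values beyond those of classical world sheets. The uniform measure in (15) gives the Euclidean law $\sqrt{1+v^2}$. No measure gives $\sqrt{1-v^2}$.

We can also find the best approximation. Suppose that $\mathcal A(v)$ is within a relative error $\varepsilon$ of $A_*\sqrt{1-v^2}$ at $v=0,\pm\beta$. Then (1) gives $1-\varepsilon\le(1+\varepsilon)/\gamma$, that is,

$$
\varepsilon\ \ge\ \frac{\gamma-1}{\gamma+1}. \tag{16}
$$

A point mass $2A_*/(\gamma+1)$ at $\theta=0$ attains this bound, simultaneously for all $|v|\le\beta$. The bound contains neither the Planck length nor the size of the table. At $\beta=3/5$ it equals $1/9$.

### D. The size of the disagreement

If (a)–(c) hold and the mean area does contract, then $\delta>0$, and (12) gives a lower bound. The bound is universal if each observer sees a weave [14] that is homogeneous and isotropic in her own frame and has the correct mean area.

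In that case, let $\phi$ be the angle between the $x$ axis and the projection of a link on the $(x,z)$ plane. Among the links crossing a probe, $\phi$ has density $\frac12\cos\phi$, so the proper slope $k=\tan\phi$ has density $\frac12(1+k^2)^{-3/2}$. Proper length along the slice is $x\sqrt{1-v^2}$. Performing the integral in (5), we find

$$
d_v(\sigma)=2A_*\big(1+s-\sqrt{1+s^2}\big),\qquad s=|\sigma|\sqrt{1-v^2}.
$$

For the observers $-\beta,0,\beta$, equation (12) becomes

$$
\sqrt\pi\,\delta\ \ge\ \sup_{\sigma>0}\Big[\sqrt{q_0(\sigma)}-\sqrt{2\,q_0(\sigma/2\gamma)}\Big]. \tag{17}
$$

The right side is $\sqrt{A_*}$ times a function of $\beta$ alone. By (13) it is positive for all $\beta\neq0$. Choosing $\sigma=\sqrt\gamma$, and using $q_0(\infty)=A_*$ and $q_0(0)=0$, we get

$$
\liminf_{\gamma\to\infty}\ \delta^2\ \ge\ A_*/\pi .
$$

For comparison, $\delta^2=2A_*$ when the probe vectors of different observers are orthogonal. At large boosts the observers must therefore disagree about a finite fraction of the punctures of one and the same surface.

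## V. Boosts

We now give up (d) and show that everything else can be realized exactly. The model is a gas of loops, each present only for the observers in a bounded range of rapidities. It uses Poisson sprinkling, as in causal set theory [15], and the Fock space description of Poisson processes [16]. A classical network that depends on the observer appears in [17].

### A. The model

Let $G$ be the proper orthochronous Poincaré group, with Haar measure $dg$. Let $\mathcal W$ be the sphere

$$
t^2+x^2+y^2=\ell^2,\qquad z=0,
$$

for some fixed length $\ell$. For almost every $g$, a given spacelike hyperplane cuts $g\mathcal W$ in an ellipse or misses it. A flat rectangle $S$ meets $g\mathcal W$ in $\nu_S(g)$ points. For almost every $g$ we have $\nu_S(g)\le2$, because the plane of $S$ meets the three-plane containing $g\mathcal W$ in a line.

Let $\mathcal H$ be the bosonic Fock space over

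$$
\mathfrak h=L^2(G)\otimes\ell^2\big(\{\tfrac12,1,\tfrac32,\dots\}\big)\otimes\mathbb C^2 ,
$$

and let $\psi$ be its vacuum. The second factor carries the spin $j$. The third has a basis $|0\rangle,|1\rangle$.

For a hyperplane $\Sigma$ with future unit normal $n$, let $\eta_n(g)$ be the rapidity between $n$ and the time axis of the frame $g$. Set

$$
\vartheta_n(g)=\frac\pi4\max\big(0,\,1-\eta_n(g)\big).
$$

Let $\Pi_n(g)$ be the projector on $\sin\vartheta_n|0\rangle+\cos\vartheta_n|1\rangle$. It represents the statement that the loop $g$ is present for the observer $n$. For $S\subset\Sigma$, define a multiplication operator on $\mathfrak h$ by

$$
M_{\Sigma,S}=\nu_S(g)\,a_j\,\Pi_n(g).
$$

Finally, let $f=\sum_j\sqrt{\lambda_j}\,|j\rangle\otimes|0\rangle$, regarded as a constant function on $G$, with $\lambda_j=\lambda e^{-j}$. The area operator is

$$
A_\Sigma(S)=\hat N(M)+b^\dagger(Mf)+b(Mf)+\langle f,Mf\rangle . \tag{18}
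$$

Here $M=M_{\Sigma,S}$, the operator $\hat N(M)$ is its second quantization, and $b^\dagger,b$ are the creation and annihilation operators.

Although $f$ is not normalizable, (18) is well defined. Choose a compact set $K\subset\Sigma$ containing $S$, and let $f_K$ be $\Pi_nf$ restricted to those $g$ for which $g\mathcal W$ meets $K$. On the support of $f_K$ both the rapidity and the translation are bounded, so $f_K\in\mathfrak h$. Also $Mf_K=Mf$. With the unitary displacement $V=\exp[b^\dagger(f_K)-b(f_K)]$, equation (18) reads

$$
A_\Sigma(S)=V^\dagger\,\hat N(M)\,V . \tag{19}
$$

This defines a positive self-adjoint operator. It does not depend on $K$, because enlarging $K$ adds to $f_K$ a vector in the kernel of $M$.

### B. Unitarity

Left translation on $G$ defines a strongly continuous unitary representation on $\mathfrak h$. Its second quantization $U(g)$ is strongly continuous and unitary on the separable space $\mathcal H$, and leaves $\psi$ invariant. Left translation carries $M_{\Sigma,S}$ to $M_{g\Sigma,gS}$ and leaves $f$ unchanged. Hence

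$$
U(g)\,A_\Sigma(S)\,U(g)^\dagger=A_{g\Sigma}(gS). \tag{20}
$$

The operator $M$ has pure point spectrum contained in $\{0,a_j,2a_j\}$. Each $a_j$ occurs, since a set of loops of positive measure links the boundary of $S$. By (19), the spectrum of $A_\Sigma(S)$ consists of the finite sums

$$
8\pi\gamma_{\rm I}\ell_P^2\sum_i\sqrt{j_i(j_i+1)} .
$$

This is the main sequence of the loop area spectrum. It is the same for every rectangle and every observer, and has the gap $a_{1/2}$.

On a fixed slice all the operators $M_{\Sigma,S}$ commute, and so do the areas. The vector $V\psi$ is a coherent state. The areas are therefore distributed as those of a Poisson gas of closed loops with intensity $\lambda_j\sin^2\vartheta_n(g)\,dg$. The gas is isotropic and locally finite, so (a)–(c) hold.

### C. The contraction and the commutator

The mean area is

$$
\langle\psi|A_\Sigma(S)|\psi\rangle=\sum_j\lambda_ja_j\int dg\ \nu_S(g)\sin^2\vartheta_n(g).
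$$

It is finite, positive, additive in $S$ and Poincaré invariant. It is therefore a constant times the proper area $|S|$, and we choose $\lambda$ so that the constant is one. Let $A$ and $A'$ be the areas of a table for an observer at rest and for an observer moving along it. Then, exactly and for every velocity,

$$
\langle A'\rangle=\sqrt{1-\beta^2}\ \langle A\rangle . \tag{21}
$$

Since $\nu_S^2\le2\nu_S$, the variance $\|Mf\|^2$ is at most $2|S|\sum_j\lambda_ja_j^2\big/\sum_j\lambda_ja_j$. The relative fluctuation of the area is thus $O(\ell_P/\sqrt{|S|})$.

To compute the commutator, apply (18) twice to the vacuum. The two-particle terms cancel, and so do the scalar terms, because $f$, $M$ and $M'$ are real. What remains is

$$
[A,A']\,\psi=b^\dagger\big([M,M']f\big)\,\psi .
$$

The commutator of two real rank-one projectors at an angle $\Delta$ is $\pm\sin\Delta\cos\Delta$ times a rotation by a right angle. Therefore

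$$
\big\|[A,A']\,\psi\big\|^2=\frac14\sum_j\lambda_ja_j^4\int dg\ \nu_S^2\,\nu_{S'}^2\,\sin^2\!\big[2(\vartheta_n-\vartheta_{n'})\big]. \tag{22}
$$

This is strictly positive for every $\beta\ne0$ when $S$ and $S'$ cross at an interior point, as they do in [2]. To see this, choose $g$ with time axis $n$, such that $g\mathcal W$ passes through that point with tangent plane spanned by $\partial_t$ and $\partial_z$. The sphere then crosses both $S$ and $S'$ transversally, and $0<\vartheta_n-\vartheta_{n'}\le\pi/4$. The crossings persist for nearby $g$, so the integrand is positive on an open set.

The failure of (d) is equally explicit. For a probe $P$ contained in two slices, the two mean areas are equal, but

$$
\big\|\big(A_\Sigma(P)-A_{\Sigma'}(P)\big)\psi\big\|^2=\sum_j\lambda_ja_j^2\int dg\ \nu_P^2\,\sin^2(\vartheta_n-\vartheta_{n'})\ >0 .
$$

For a macroscopic surface this difference is at most of the order of the quantum fluctuations of the area.

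Finally, replace $\Pi_n(g)$ by the identity when $\eta_n(g)<1$, and by zero otherwise. The derivations of the spectrum and of (20) and (21) go through unchanged, and now all the areas commute. Noncommutativity is therefore not necessary for the contraction either.

## VI. Discussion and conclusions

We have asked whether the mean area of a spin network can be Lorentz contracted while its spectrum stays fixed. If a surface has the same area operator in all the slices that contain it, it cannot. The mean area then has the form (15), and differs from the relativistic value by at least the fraction (16). This holds whatever the commutator $[A,A']$ may be. The brackets found in [2, 3] are not in question, but they do not suffice to resolve the conflict between discreteness and contraction.

If the area operator may depend on the slice, the contraction can be exact. The model of Section V has a fixed discrete spectrum, unitary boosts, noncommuting areas and an invariant state, in 3+1 dimensions and to all orders in the boost. In contrast with [5], its Hilbert space is separable and its boosts are continuous. Some dependence on the slice is unavoidable, and for invariant weaves its size is bounded below by (17).

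Both results have limits. The model is kinematical. It does not implement the Einstein equations or a positive energy condition, and we do not claim that areas on different slices commute at short spacelike separation. The obstruction uses one-dimensional links and arbitrarily thin probes, both of which the usual area operator provides. It does not cover a theory in which links have a physical thickness, or in which boosted slices do not carry spin networks. It also takes the slices to be fixed by common material labels. If each observer defines her surfaces by her own fluctuating light signals, their probes need not coincide, and this is one way in which (d) may fail.

We have not determined whether any proposed dynamics of loop quantum gravity violates (d). Equation (12) provides a test. If a dynamics has spin networks on all slices and a state with Lorentzian mean areas, then evolving between two slices that share a surface must change the area operator of that surface, although the corresponding classical evolution leaves its area unchanged.
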